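\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{remark}
\newtheorem*{rmk*}{Remark}
\newtheorem*{ex*}{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\Var}{Var}

\title{Sizes of Simultaneous Cores via Roots of Unity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Even-Zohar proved that the normalized size of a random $(s,t)$-core partition tends in law to Watson's $U^2$ distribution. We give a short, self-contained proof. Viewing the partition as an $(s+t)$-core turns its size into a weighted sum of squared Fourier coefficients of a random subset of a cycle, and the classical central limit theorem then gives the limit term by term.
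\end{abstract}

\maketitle

We draw a \emph{partition} $\lambda$ as left-justified rows of $\lambda_1\ge\dots\ge\lambda_m>0$ boxes, and write $|\lambda|$ for the number of boxes. The \emph{hook length} of a box counts the box itself, the boxes to its right in its row, and the boxes below it in its column. If neither $s$ nor $t$ occurs as a hook length, then $\lambda$ is an \emph{$(s,t)$-core}.

For coprime $s$ and $t$, Anderson~\cite{And02} matched the $(s,t)$-cores with lattice paths, and so showed that there are $\frac{1}{s+t}\binom{s+t}{s}$ of them. Their mean size was predicted by Armstrong~\cite{AHJ14} and established by Johnson~\cite{Joh18}; see also~\cite{Wan16}. Higher moments were found in~\cite{TW17,EZ15}. From these, Ekhad and Zeilberger~\cite{EZ15} conjectured a limit law, which Even-Zohar proved in the following form.

\begin{thm}[\cite{Eve22}]\label{main}
Let $X_{st}$ be the number of boxes in a partition drawn uniformly from the $(s,t)$-cores. As $\min(s,t)\to\infty$ through coprime pairs,
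$$ \frac{X_{st}}{st(s+t)/2} \;\;\xrightarrow{\;\;D\;\;}\;\; U^2 \;=\; \sum_{k=1}^{\infty}\frac{Z_k^2+\tilde Z_k^2}{4\pi^2k^2}\,, $$
where $Z_1,\tilde Z_1,Z_2,\tilde Z_2,\dots$ are independent standard normal variables.
\end{thm}

No relation between the growth of $s$ and $t$ is assumed. The law of $U^2$ was introduced by Watson~\cite{Wat61} in statistics on the circle.

The proof in~\cite{Eve22} expresses the size through subword counts in Anderson's path. It does so by an induction on adjacent swaps, which starts from the Olsson--Stanton formula for the largest core~\cite{OS07}. The cycle lemma and an identity of Persson~\cite{Per79} then convert the size into Watson's two-sample statistic, whose limit is quoted from Watson~\cite{Wat62} and Janson~\cite{Jan84}.

The proof below uses none of these results. Its starting point is that an $(s,t)$-core is also an $(s+t)$-core. Working modulo $s+t$ gives both the path and its relation to the size in a few lines. The resulting formula, Proposition~\ref{size}, is a finite version of the series that defines $U^2$. Only textbook facts on convergence in law are quoted, chiefly Lindeberg's central limit theorem.

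\begin{rmk*}
The individual tools are known. The walk used below is Anderson's path, with its vertices labeled by their ranks as in~\cite{Xin15,GMV17}. The first equality in Proposition~\ref{size} is a form of the Garvan--Kim--Stanton formula for the size of a core~\cite{GKS90}. Johnson~\cite{Joh18} and Wang~\cite{Wan16} apply that formula modulo $s$ or~$t$, and they average over cyclic shifts, as does~\cite{Eve22}. The Fourier expansion is a discrete version of Watson's~\cite{Wat61}. Lemma~\ref{clt} is a case of the central limit theorem for finite populations~\cite{ER59,Haj60}, and we prove it by H\'ajek's coupling. What this note adds is the use of the size formula modulo $s+t$, and the direct proof that results.
\end{rmk*}

\subsection*{Plan}
We encode cores by subsets of a cycle, and compute the size of a core from the Fourier coefficients of its subset. We then show that these coefficients are asymptotically normal, and sum them to obtain Theorem~\ref{main}.

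Throughout, $s$ and $t$ are coprime positive integers, $\N=\{0,1,2,\dots\}$, and
$$ n=s+t,\qquad \Z_n=\Z/n\Z,\qquad \omega=e^{2\pi i/n},\qquad \sigma^2=st/n. $$
Since $\sigma^2\ge\min(s,t)/2$, we have $\sigma\to\infty$ in the limit of the theorem.

\subsection*{Cores and Closed Walks}
We recall the standard encoding of a partition by its rim~\cite{JK81}. Follow the rim from the bottom left corner to the top right corner, and continue to the right forever. Number the unit steps $0,1,2,\dots$ as in Figure~\ref{fig}. Let $A$ be the set of upward steps, and $G=\N\setminus A$ the set of rightward steps. The step at the end of row $r$ has number $\lambda_r+m-r$, so $|A|=m$ and
\begin{equation}\label{rim}
|\lambda| \;=\; \sum_{a\in A}a\;-\;\binom m2 .
\end{equation}
The map $\lambda\mapsto G$ is a bijection from partitions to cofinite subsets of $\N$ that contain~$0$. A box corresponds to a pair $g<a$, where $g\in G$ is the step below it and $a\in A$ is the step to its right. Its hook length is $a-g$. Hence $\lambda$ is an $(s,t)$-core if and only if $G+s\subseteq G$ and $G+t\subseteq G$.

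\begin{figure}[tb]
\begin{tikzpicture}[scale=0.7]
\foreach \x/\y in {0/0,0/1,0/2,1/2,2/2}
  \draw[black!40] (\x,\y) rectangle (\x+1,\y+1);
\draw[line width=1.4pt] (0,0)--(1,0)--(1,2)--(3,2)--(3,3)--(5.3,3);
\foreach \x/\y/\g in {0.5/0/0,1.5/2/3,2.5/2/4,3.5/3/6,4.5/3/7}
  \node[below] at (\x,\y) {\scriptsize \g};
\foreach \x/\y/\u in {1/0.5/1,1/1.5/2,3/2.5/5}
  \node[left] at (\x,\y) {\scriptsize \u};
\begin{scope}[xshift=7.5cm]
\draw[line width=1pt] (0,0)--(4,3)--(7,0);
\foreach \x/\h in {0/0,1/3,2/6,3/9,4/12,5/8,6/4,7/0}
  \node[circle,draw,fill=white,inner sep=0pt,minimum size=13pt]
  at (\x,\h/4) {\scriptsize \h};
\end{scope}
\end{tikzpicture}
\caption{The $(3,4)$-core $(3,1,1)$ has $A=\{1,2,5\}$. The least elements of $G$ in the seven classes modulo $7$ form a closed walk with steps $+3$ and $-4$.}
\label{fig}
\end{figure}

Given a subset $J\subseteq\Z_n$ of size $s$, its \emph{walk} is the integer sequence $h=(h_j)_{j\in\Z_n}$ determined by
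\begin{equation}\label{walk}
h_j-h_{j-1} \;=\; s-n\,\mathbf 1_J(j), \qquad \min_j h_j=0 .
\end{equation}
It steps by $-t$ on $J$ and by $+s$ elsewhere. These steps sum to zero, so the walk closes up.

\begin{prop}\label{param}
For every $s$-subset $J\subseteq\Z_n$, the set $G=\bigcup_j\,(h_j+n\N)$ encodes an $(s,t)$-core $\lambda(J)$. Each $(s,t)$-core arises from exactly $n$ subsets.
\end{prop}

\begin{proof}
Let $(h_j)_{j\in\Z_n}$ be any integer sequence with minimum $0$ such that $h_j\equiv h_{j-1}+s\pmod n$ for all~$j$. Since $\gcd(s,n)=1$, it has one term in each residue class. So $G=\bigcup_j(h_j+n\N)$ encodes a partition, and $h_j$ is the least element of $G$ in its class. As $h_{j-1}+s\equiv h_j$ and $h_j+t\equiv h_{j-1}$, we have
\begin{align*}
G+s\subseteq G \quad&\Longleftrightarrow\quad h_{j-1}+s\ge h_j \;\text{ for all } j,\\
G+t\subseteq G \quad&\Longleftrightarrow\quad h_{j}+t\ge h_{j-1} \;\text{ for all } j.
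\end{align*}
The only integers in $[-t,s]$ congruent to $s$ are $-t$ and $s$. Thus $G$ encodes an $(s,t)$-core if and only if every step is $-t$ or $s$. As the steps sum to zero, this says that $h$ is the walk of an $s$-subset.

Conversely, the set $G$ of an $(s,t)$-core satisfies $G+n\subseteq G$. It therefore has the above form, with the $h_j$ being its $n$ class minima. Any of these may serve as $h_0$, and the congruence then fixes the order of the rest.
\end{proof}

\subsection*{The Size Formula}
For $J\subseteq\Z_n$ put $\widehat J(k)=\sum_{j\in J}\omega^{jk}$. For a list $h$ of $n$ numbers, let $\Var(h)=\frac1n\sum h_j^2-\bigl(\frac1n\sum h_j\bigr)^2$.

\begin{prop}\label{size}
If $J\subseteq\Z_n$ is an $s$-subset with walk $h$, then
$$ 2\,|\lambda(J)|+\frac{n^2-1}{12} \;=\; \Var(h) \;=\; \sum_{k=1}^{n-1}\frac{|\widehat J(k)|^2}{4\sin^2(\pi k/n)}\,. $$
\end{prop}

\begin{ex*}
For $(s,t)=(3,4)$ the first equality reads $2|\lambda|+4=\Var(h)$. The table lists the five cores, each with the walk that has $h_0=0$.
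\begin{center}
\smallskip
\begin{tabular}{ccccc}
\textbf{Core} & $A$ & $h_0,\dots,h_6$ & $J$ & $\Var(h)$\\ \hline
$\varnothing$ & $\varnothing$ & $0,3,6,2,5,1,4$ & $\{0,3,5\}$ & $4$\\
$(1)$ & $\{1\}$ & $0,3,6,2,5,8,4$ & $\{0,3,6\}$ & $6$\\
$(2)$ & $\{2\}$ & $0,3,6,9,5,1,4$ & $\{0,4,5\}$ & $8$\\
$(1,1)$ & $\{1,2\}$ & $0,3,6,9,5,8,4$ & $\{0,4,6\}$ & $8$\\
$(3,1,1)$ & $\{1,2,5\}$ & $0,3,6,9,12,8,4$ & $\{0,5,6\}$ & $14$
\end{tabular}
\end{center}
\end{ex*}

\begin{proof}
Let $I=\{0,\dots,n-1\}$. Writing the complement of $G+n$ in $\N$ in two ways gives
$$ \{h_0,\dots,h_{n-1}\}\sqcup A \;=\; I\sqcup(A+n). $$
Sum the elements of both sides, and then their squares. With $m=|A|$,
$$ \frac1n\sum_j h_j=\frac{n-1}2+m, \qquad \frac1n\sum_j h_j^2=\frac1n\sum_{x\in I}x^2+2\sum_{a\in A}a+nm. $$
Hence $\Var(h)=\Var(I)+2\sum_{a\in A} a-m(m-1)$. The first equality follows from~\eqref{rim} and $\Var(I)=(n^2-1)/12$.

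Next let $\widehat h(k)=\sum_j h_j\omega^{jk}$. Parseval's identity gives $\Var(h)=n^{-2}\sum_{k=1}^{n-1}|\widehat h(k)|^2$. For $0<k<n$, multiplying~\eqref{walk} by $\omega^{jk}$ and summing over $j$ gives $(1-\omega^k)\,\widehat h(k)=-n\widehat J(k)$. The second equality follows, since $|1-\omega^k|=2\sin(\pi k/n)$.
\end{proof}

\begin{rmk*}
The quantity $\Var(h)/(stn)$ is Watson's two-sample statistic~\cite{Wat62} for samples with ranks $J$ and $\Z_n\setminus J$. So the first equality recovers the identity that~\cite{Eve22} obtains through subword counts and Persson's formula.
\end{rmk*}

\subsection*{Random Subsets of a Cycle}
Let $D$ be a uniformly random $d$-subset of $\Z_n$, and let $0<k<n$. Two given elements both lie in $D$ with probability $\frac{d(d-1)}{n(n-1)}$, and $\sum_{j\ne l}\omega^{(j-l)k}=-n$. Therefore
\begin{equation}\label{second}
E\,|\widehat D(k)|^2 \;=\; d-\frac{d(d-1)}{n-1} \;=\; \frac{d(n-d)}{n-1} \;\le\; d .
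\end{equation}

We use Lindeberg's theorem in the following form~\cite[Theorem~27.2]{Bil95}. In a triangular array, suppose that each row consists of independent centered variables of total variance~$v$, bounded in absolute value by a constant that tends to zero. Then the row sums converge in law to $\mathcal N(0,v)$.

\begin{lem}\label{clt}
Fix $K$, and let $J$ be a uniformly random $s$-subset of $\Z_n$. As $\min(s,t)\to\infty$,
$$ \Bigl(\sqrt2\,\widehat J(k)/\sigma\Bigr)_{k=1}^K \;\;\xrightarrow{\;\;D\;\;}\;\; \bigl(Z_k+i\tilde Z_k\bigr)_{k=1}^K . $$
\end{lem}

\begin{proof}
Assume $n>2K$ and put $p=s/n$, so that $np(1-p)=\sigma^2$. Give the elements of $\Z_n$ independent uniform labels in $[0,1]$. Let $J$ consist of the $s$ elements with the smallest labels, and let $B$ consist of those with label at most~$p$. One of these sets contains the other, so their symmetric difference $D$ has size $\bigl||B|-s\bigr|$. By symmetry, $D$ is uniform given its size. Since $|B|$ is binomial with mean $s$ and variance $\sigma^2$, \eqref{second} gives
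$$ E\,|\widehat J(k)-\widehat B(k)|^2 \;=\; E\,|\widehat D(k)|^2 \;\le\; E\,|D| \;\le\; \sigma \qquad (1\le k\le K). $$
Thus $(\widehat J(k)-\widehat B(k))/\sigma\to0$ in probability, and we may replace $J$ by $B$.

By the Cram\'er--Wold device, it suffices to treat a fixed real linear combination of the real and imaginary parts of the $\sqrt2\,\widehat B(k)/\sigma$. With coefficients $\alpha_k$ and $\beta_k$, it equals $\sigma^{-1}\sum_{j\in B}c_j$, where
$$ c_j \;=\; \sqrt2\,\sum_{k=1}^K\Bigl(\alpha_k\cos\frac{2\pi jk}n+\beta_k\sin\frac{2\pi jk}n\Bigr). $$
The $c_j$ are bounded independently of $n$. As $n>2K$, orthogonality gives $\sum_jc_j=0$ and $\sum_jc_j^2=nv$, where $v=\sum_k(\alpha_k^2+\beta_k^2)$. So the combination can be written as
$$ \sum_{j\in\Z_n}\frac{c_j}{\sigma}\,\bigl(\mathbf 1_B(j)-p\bigr). $$
These terms are independent, centered and uniformly $O(1/\sigma)$, and their total variance is~$v$. By Lindeberg's theorem the sum tends to $\mathcal N(0,v)$, which is the law of $\sum_k(\alpha_kZ_k+\beta_k\tilde Z_k)$.
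\end{proof}

\subsection*{Proof of Theorem~\ref{main}}
We write the normalized size as a sum over frequencies, and then pass to the limit in that sum.

\medskip

\emph{Step 1}.
Let $J$ be a uniformly random $s$-subset of $\Z_n$. By Proposition~\ref{param}, $\lambda(J)$ is a uniformly random $(s,t)$-core. Dividing Proposition~\ref{size} by $stn=\sigma^2n^2$ gives
$$ \frac{|\lambda(J)|}{stn/2}+\frac{n^2-1}{12\,\sigma^2n^2} \;=\; Y \;:=\; \sum_{k=1}^{n-1}\frac{|\widehat J(k)/\sigma|^2}{\bigl(2n\sin(\pi k/n)\bigr)^2}\,. $$
The second term on the left tends to zero, so it remains to show that $Y\to U^2$ in law.

\medskip

\emph{Step 2}.
Fix $K$ and take $n>2K$. The terms of $Y$ with indices $k$ and $n-k$ are equal. Let $Y_K$ be the sum of those with $\min(k,n-k)\le K$. Since $2n\sin(\pi k/n)\to2\pi k$, Lemma~\ref{clt} gives
$$ Y_K=\sum_{k=1}^{K}\frac{|\sqrt2\,\widehat J(k)/\sigma|^2}{\bigl(2n\sin(\pi k/n)\bigr)^2} \;\;\xrightarrow{\;\;D\;\;}\;\; U_K^2:=\sum_{k=1}^K\frac{Z_k^2+\tilde Z_k^2}{4\pi^2k^2}\,. $$
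For $1\le k\le n/2$ we have $2n\sin(\pi k/n)\ge4k$, and $E\,|\widehat J(k)/\sigma|^2=\frac n{n-1}\le2$ by~\eqref{second}. Hence
$$ E\,|Y-Y_K|\le\sum_{k>K}\frac{2\cdot 2}{16k^2}\le\frac1{4K}, \qquad E\,|U^2-U_K^2|=\sum_{k>K}\frac{2}{4\pi^2k^2}\le\frac1{4K}. $$
It follows that $\limsup\,\bigl|Ee^{i\theta Y}-Ee^{i\theta U^2}\bigr|\le|\theta|/(2K)$ for every real~$\theta$. As $K$ is arbitrary, the characteristic functions converge, and so $Y\to U^2$ in law.
\qed

\begin{rmk*}
Armstrong's formula for the mean also follows. The only $(1,n-1)$-core is the empty partition, so Proposition~\ref{size} for that pair gives $\sum_{k=1}^{n-1}1/(4\sin^2(\pi k/n))=(n^2-1)/12$. Taking expectations in the same proposition for $(s,t)$, and using~\eqref{second}, we get
$$ E\,X_{st} \;=\; \Bigl(\frac{st}{n-1}-1\Bigr)\frac{n^2-1}{24} \;=\; \frac{(s-1)(t-1)(s+t+1)}{24}\,. $$
\end{rmk*}

\end{document}
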